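\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cA}{{\cal A}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cV}{{\cal V}}
\begin{document}

\title{{\bf The Complete Set of Nonlocal Charges\\ in SUSY KdV-B Models}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}

We determine all the conserved charges, local or given by iterated
integrals of rapidly decreasing densities, of the $B$-extensions of
the KdV and the supersymmetric KdV equations. Besides the towers of
charges inherited from the original equation, there is one tower for
each cyclic cocycle of the algebra of the added Grassmann coordinates,
and we give it in closed form. The $N=1$ and $N=2$ KdV-B equations
have exactly three and nine towers, together with one isolated charge.
Each has exactly three local ``exotic'' charges, so that the locality
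of the $N=1$ hierarchy suspected by Das and Popowicz fails. Applying
the extension $M$ times gives exactly $M2^{M}+1$ towers for KdV and
$(M+3)2^{M}+1$ towers for supersymmetric KdV.

\end{abstract}

\section{Introduction:}

The KdV-B equation was found in the double scaling limit of
supersymmetric matrix models \cite{BB,FS}. It is obtained from
\[ u_{t}=u_{xxx}+6uu_{x} \]
by writing $u=(D\Phi)$, with $\Phi$ a fermionic superfield and
$D=\partial_{\theta}+\theta\partial$, $\partial=\partial/\partial x$,
and reads
\[ \Phi_{t}=\Phi_{xxx}+3D\left((D\Phi)^{2}\right). \]
Das and Popowicz \cite{DP} applied this $B$-extension to other
integrable models, and in particular to the supersymmetric KdV (sKdV)
equation \cite{MR,M}, where it gives the $N=2$ KdV-B equation. They
found two sets of non-local charges for $N=1$ and three for $N=2$, and
placed in these sets the local ``exotic'' charges, whose parity is
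opposite to that of the Hamiltonians. For $N=2$ they reported a
computer check that there are only three local exotic charges. For
$N=1$ they suspected that the entire exotic hierarchy is local.

More is known about the sKdV equation itself. Its fermionic non-local
charges go back to Kersten and to Dargis and Mathieu \cite{KDM}.
Further non-local structures were computed by Kersten, Krasil'shchik
and Verbovetsky \cite{KKV}. Andrea, Restuccia and Sotomayor derived
the fermionic charges from the Gardner map \cite{ARS1}, and then found
an independent infinite set of bosonic ones \cite{ARS2}. All these
works construct charges. To our knowledge, none of the lists of
non-local charges has been shown to be complete, even for sKdV.

In this letter we find the complete lists. Section {\bf 2} defines the
models and the class of charges. In section {\bf 3} we recall the
known charges and construct those attached to cyclic cocycles. In
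section {\bf 4} we show that a charge is determined, up to products of
charges, by its values on plane waves. A four wave resonance then
gives the classification, Theorem 1 of section {\bf 5}. In section
{\bf 6} we find all the local charges, which proves the $N=2$
statement of \cite{DP} at all orders and disproves the $N=1$
suspicion. Section {\bf 7} treats any number of extensions, and
section {\bf 8} concludes.

\section{Model:}

Let $\Lambda$ be a finite dimensional real associative
supercommutative algebra with unit. The main example is the Grassmann
algebra $\Lambda_{M}$ of $M$ added fermionic coordinates. (For
hierarchies with values in commutative Frobenius algebras, see
\cite{SZ}.) Component fields take values in an auxiliary Grassmann
algebra $R$ with as many generators as needed. Linear and bilinear
forms on $\Lambda$ are extended to $\Lambda\otimes R$ by the rule of
signs. Throughout, $p,q,g$ denote even elements of $\Lambda\otimes R$
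and $\alpha,\beta$ denote odd ones.

We consider
\begin{equation}
u_{t}=u_{xxx}+3(u^{2}-\xi\xi_{x})_{x},\qquad
\xi_{t}=\xi_{xxx}+3(u\xi)_{x}, \label{skdv}
\end{equation}
with $u$ even and $\xi$ odd in $\Lambda\otimes R$, as well as the
reduction $\xi=0$. For $\Lambda=\mathbb{R}$ these are the sKdV and KdV
equations. There are two choices of dynamical variables.

In the {\it alternate description} of \cite{DP}, the variables are the
components of $u$ and $\xi$. The extension applied $M$ times
corresponds to $\Lambda=\Lambda_{M}$.

In the {\it conventional description}, $\Lambda=\Lambda_{1}$ has one
generator $\theta$. We write $X=\ell_{0}(X)+\theta\ell_{1}(X)$ and
\[ u=u_{0}+\theta\psi_{x},\qquad \xi=\xi_{0}+\theta b_{x}. \]
The variables are $u_{0},\xi_{0}$, which obey the sKdV equation, and
$\psi,b$, which obey
\begin{equation}
\psi_{t}=\psi_{xxx}+3\ell_{1}(u^{2}-\xi\xi_{x}),\qquad
b_{t}=b_{xxx}+3\ell_{1}(u\xi). \label{pot}
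\end{equation}
With $\theta_{2}=\theta$,
$G=b-\theta_{1}\psi+\theta_{2}(\xi_{0}+\theta_{1}u_{0})$ and
$t\to-t$, this is the $N=2$ KdV-B equation, eq.~(6) of \cite{DP}. For
$\xi_{0}=b=0$ and $\Phi=\psi+\theta u_{0}$ it is the $N=1$ KdV-B
equation.

In both descriptions the variables are rapidly decreasing in $x$, and
$\partial^{-1}=\int_{-\infty}^{x}$. Let $\cA$ be the space of
differential polynomials in the variables, with real coefficients and
no constant term. Let $\cF_{+}$ be the span of the functionals
\begin{equation}
I(f_{1},\dots,f_{m})=\int_{x_{1}<\dots<x_{m}}
f_{1}(x_{1})\cdots f_{m}(x_{m})\,dx_{1}\cdots dx_{m},\qquad
f_{i}\in\cA, \label{iter}
\end{equation}
and let $\cF=\mathbb{R}\oplus\cF_{+}$. A product of two iterated
integrals is the sum over the shuffles of their arguments. Hence $\cF$
is an algebra, and it contains every polynomial expression in which
$\partial^{-1}$ and $\int dx$ act, to any depth, on terms having a
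factor in $\cA$.

A {\it conserved charge} is a $Q\in\cF$ with $\partial_{t}Q=0$. It is
{\it local} if $Q=\int f$ with $f\in\cA$. Locality thus refers to the
component fields. We shall also need the algebra of quantities which
grow polynomially in time,
\[ \cK=\{Q\in\cF:\ \partial_{t}^{n}Q=0\ \mbox{for some}\ n\}. \]

We give weight $2$ to the components of $u$ (or to $u_{0},\psi$),
weight $3/2$ to those of $\xi$ (or to $\xi_{0},b$), weight $1$ to
$\partial$ and weight $-1$ to each integration. Then $\cF_{+}$ is
positively graded, with finite dimensional homogeneous parts, and
$\partial_{t}$ raises the weight by $3$. A {\it tower} is a sequence of
charges whose weights increase in steps of two.

Finally, a {\it cyclic cocycle} is a bilinear form $\tau$ on $\Lambda$
such that
\begin{equation}
\tau(p,q)=-\tau(q,p),\qquad \tau(pq,g)+\tau(qg,p)+\tau(gp,q)=0.
\label{cyc}
\end{equation}
These forms make up the space $HC^{1}(\Lambda)$, familiar from the
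central extensions of current algebras \cite{Ka}. Equivalently,
$\tau(X,Y)=\langle X\,dY\rangle$, where $d$ is the universal even
derivation of $\Lambda$ and $\langle\ \rangle$ is a linear form on the
K\"ahler differentials which vanishes on $d\Lambda$. In particular,
\[ \tau(1,\cdot)=0,\qquad \tau(p,p^{n})=0,\qquad
\tau(\alpha,\beta)=\tau(\beta,\alpha). \]
For $\Lambda_{M}$, the differentials form a free module of rank $M$,
and the kernel of $d$ consists of the constants. Therefore
\begin{equation}
\dim HC^{1}(\Lambda_{M})=(M-1)2^{M}+1. \label{dim}
\end{equation}
For $M=1$ we normalize the cocycle as
$\tau(p,q)=-\ell_{1}(p)\ell_{1}(q)$,
$\tau(\alpha,\beta)=\ell_{1}(\alpha)\ell_{1}(\beta)$.

\section{Hamiltonians and Non-local Charges:}

We start from Mathieu's super Gardner map \cite{M,ARS1}, in components
and with the parameter rescaled,
\begin{equation}
u=\kappa r-r_{x}-r^{2}+\sigma\sigma_{x},\qquad
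\xi=\kappa\sigma-\sigma_{x}-r\sigma. \label{gardner}
\end{equation}
It determines $r=u/\kappa+\cdots$ and $\sigma=\xi/\kappa+\cdots$ as
formal series in $1/\kappa$ with local coefficients. By
eq.~(\ref{skdv}), they satisfy the super Gardner equation
\begin{equation}
\begin{aligned}
r_{t}&=F_{x},\qquad
F=r_{xx}+3\kappa r^{2}-2r^{3}-3(\kappa-r)\sigma\sigma_{x},\\
\sigma_{t}&=\sigma_{xxx}+3(\kappa-r)(r\sigma)_{x}.
\end{aligned} \label{geq}
\end{equation}
These are polynomial identities, so they hold for every $\Lambda$. Put
\[ v=\partial^{-1}r,\qquad \eta^{\pm}=\partial^{-1}(e^{\pm v}\sigma). \]
Then $v_{t}=F$ and
\begin{equation}
\eta^{\pm}_{t}=e^{\pm v}f^{\pm},\qquad
f^{\pm}=\sigma_{xx}\pm(r_{x}\sigma-r\sigma_{x})+(3\kappa r-2r^{2})\sigma,
\end{equation}
because $f^{\pm}_{x}\pm rf^{\pm}=\sigma_{t}\pm F\sigma$.

Let $\equiv$ denote equality up to the $x$-derivative of a rapidly
decreasing expression. We have
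\begin{equation}
(\eta^{+}_{x}\eta^{-})_{t}\equiv\sigma f^{-}-f^{+}\sigma
=2(\sigma\sigma_{x})_{x}. \label{ff}
\end{equation}
It follows that the $\Lambda$-valued series
\begin{equation}
H=\kappa\int r,\qquad J=\kappa\int e^{-v}\sigma,\qquad
E=\int\eta^{+}_{x}\eta^{-} \label{HJE}
\end{equation}
are conserved. For $\Lambda=\mathbb{R}$ they are, up to normalization
and products, the generating functions of \cite{M}, \cite{ARS1} and
\cite{ARS2} respectively.

We now show that for every cyclic cocycle $\tau$ there is another
conserved series,
\begin{equation}
\Omega^{\tau}=\int\left[\tau(r,v)-\tau(\sigma,\sigma)
-\kappa\,\tau(\eta^{+}_{x},\eta^{-})\right]. \label{Omega}
\end{equation}
Subtracting $\langle d(g\sigma\sigma_{x})\rangle=0$ from
$\langle g\sigma\,d\sigma\rangle_{x}\equiv0$, we obtain
\begin{equation}
2\langle g\sigma_{x}d\sigma\rangle+\langle g_{x}\sigma\,d\sigma\rangle
\equiv\langle\sigma\sigma_{x}dg\rangle. \label{id}
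\end{equation}
Let us abbreviate
\[ X=\langle r\sigma_{x}d\sigma\rangle,\quad
Y=\langle r_{x}\sigma\,d\sigma\rangle,\quad
Z=\langle\sigma\sigma_{x}dr\rangle,\quad
Z'=\langle r\sigma\sigma_{x}dr\rangle. \]
For $g=r$ and $g=r^{2}$, eq.~(\ref{id}) gives $2X+Y\equiv Z$ and
$\langle r(r\sigma)_{x}d\sigma\rangle\equiv Z'$. Moreover
$\tau(r,r_{xx})\equiv0$ and $\tau(\sigma_{xxx},\sigma)\equiv0$. With
eq.~(\ref{ff}), the three terms of $\Omega^{\tau}$ therefore evolve as
\begin{align*}
\tau(r,v)_{t}&\equiv2\tau(r,F)\equiv6\kappa Z-6Z',\\
\tau(\sigma,\sigma)_{t}&\equiv
6\langle(\kappa-r)(r\sigma)_{x}d\sigma\rangle\equiv6\kappa(Z-X)-6Z',\\
\tau(\eta^{+}_{x},\eta^{-})_{t}&\equiv
\tau(e^{v}\sigma,e^{-v}f^{-})-\tau(e^{v}f^{+},e^{-v}\sigma)\\
&=\tau(f^{-}-f^{+},\sigma)-2\langle(\sigma\sigma_{x})_{x}dv\rangle
\equiv2X-2Y+2Z\equiv6X.
\end{align*}
These cancel in the combination (\ref{Omega}), as claimed.

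Let $H_{j}$, $E_{j}$, $\Omega^{\tau}_{j}$ be the coefficients of
$\kappa^{-2j}$ in these series, and let $J_{j}$ be the coefficient of
$\kappa^{-j}$. The $J_{j}$ thus form two towers. We have
$H_{0}=\int u$ and $J_{0}=\int\xi$, while the other coefficients have
no linear terms.

To find their quadratic terms, note that to first order
$r=(\kappa-\partial)^{-1}u$ and $\sigma=(\kappa-\partial)^{-1}\xi$.
Also, by eq.~(\ref{gardner}),
\[ \kappa\int r=\int(u+r^{2}-\sigma\sigma_{x}),\qquad
\kappa\int\sigma=\int(\xi+r\sigma). \]
Integration by parts combines the two factors $(\kappa-\partial)^{-1}$
into $(\kappa^{2}-\partial^{2})^{-1}$. Up to products and terms of
higher degree, we find for $j\geq1$
\begin{equation}
\begin{aligned}
H_{j}&\simeq\int(u\,\partial^{2j-2}u-\xi\,\partial^{2j-1}\xi),&
J_{j}&\simeq\int u\,\partial^{j-2}\xi,\\
\Omega^{\tau}_{j}&\simeq\int\left[\tau(u,\partial^{2j-3}u)
-\tau(\xi,\partial^{2j-2}\xi)\right],\qquad&
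E_{j}&\simeq\int\xi\,\partial^{2j-3}\xi.
\end{aligned} \label{lead}
\end{equation}

\section{Symbols of Non-local Charges:}

This section reduces the classification to linear algebra. It combines
Chen's iterated integrals and Ree's description of shuffles \cite{CR}
with the symbolic method for local densities \cite{GD}.

Integration by parts removes from eq.~(\ref{iter}) any argument which
is a total derivative, at the cost of shorter integrals. Thus $\cF$ is
spanned by the words in a basis of a graded complement $\cV$ of
$\partial\cA$ in $\cA$.

These words are linearly independent. Indeed, evaluate a relation of
maximal length $m$ on the configuration
$c_{1}\phi_{1}+\dots+c_{m}\phi_{m}$, where the $\phi_{i}$ have
disjoint compact supports, ordered from left to right, and use
independent generators of $R$. Only words of length $m$ give terms
divisible by $c_{1}\cdots c_{m}$, and they give
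$\prod_{i}\int f_{i}[c_{i}\phi_{i}]$. The $\phi_{i}$ are arbitrary up
to translation, and a density whose integral always vanishes is a
total derivative. Hence the part of length $m$ of the relation is
zero.

Therefore $\cF$ is the shuffle Hopf algebra on $\cV$. Its coproduct
$\Delta$ cuts a word in two in all possible ways, and is characterized
by $Q[\phi+\phi']=(\Delta Q)[\phi,\phi']$ whenever the support of
$\phi$ lies to the left of that of $\phi'$. As the equations of motion
are local,
\begin{equation}
\Delta\partial_{t}=(\partial_{t}\otimes1+1\otimes\partial_{t})\Delta.
\label{coder}
\end{equation}

Let $Q\in\cK$. Consider the span of the elements
$(1\otimes\mu)\Delta\partial_{t}^{n}Q$, where $n\geq0$ and $\mu$ runs
over the linear forms on $\cF$. This space is finite dimensional, and
by eq.~(\ref{coder}) it is invariant under $\partial_{t}$. Since
$\partial_{t}$ raises the weight, the space lies in $\cK$. The same
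holds for the other factor, so that $\Delta\cK\subset\cK\otimes\cK$.
Thus $\cK$ is a graded Hopf subalgebra of $\cF$.

We now use the Milnor--Moore theorem \cite{MM}. In characteristic
zero, a connected graded supercommutative Hopf superalgebra with finite
dimensional homogeneous parts is dual to the enveloping algebra of a
Lie superalgebra, which is itself dual to the space of indecomposable
elements. By the Poincar\'e--Birkhoff--Witt theorem, such a Hopf
algebra is a free supercommutative algebra. The inclusion
$\cK\subset\cF$ is dual to a surjection
$U(\mathfrak{f})\to U(\mathfrak{k})$, where $\mathfrak{f}$ is the free
Lie superalgebra on the graded dual of $\cV$. Again by
Poincar\'e--Birkhoff--Witt, $\mathfrak{f}\to\mathfrak{k}$ is onto. With
$\cK_{+}=\cK\cap\cF_{+}$, this means
\begin{equation}
\cK\cap\cF_{+}^{2}=\cK_{+}^{2}. \label{dec}
\end{equation}

Next we define the {\it symbol} $(Q_{1},Q_{2},\dots)$ of
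$Q\in\cF_{+}$. Substitute for the fields a formal sum of $n$ plane
waves $\phi_{i}e^{k_{i}x}$, and keep the term linear in each of them.
Let each inner integration divide by the total momentum on which it
acts. Omit the outermost integration and set $k_{1}+\dots+k_{n}=0$.
The result $Q_{n}(\phi_{1},\dots,\phi_{n})$ is symmetric in the waves
and rational in the momenta. This rule respects integration by parts,
so it is well defined on $\cF_{+}$. A word of length $m$ gives terms
with denominators
\begin{equation}
k_{S_{1}}\cdots k_{S_{m-1}},\qquad
\emptyset\neq S_{1}\subsetneq\dots\subsetneq S_{m-1}\subsetneq
\{1,\dots,n\},\qquad k_{S}=\sum_{i\in S}k_{i}. \label{chain}
\end{equation}

A product has zero symbol, because it is the integral of the
derivative of a product of indefinite integrals. Conversely, suppose
that $Q$ has zero symbol and that its longest words have length $m$.
Take $m$ groups of waves with total momenta $\epsilon z_{1},\dots,
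\epsilon z_{m}$, where $\sum z_{i}=0$, the momenta being otherwise
generic. Let $\mu_{i}(f)$ be the symbol of $\int f$ on the $i$th group
at $\epsilon=0$. A term of the symbol of $Q$ can grow like
$\epsilon^{1-m}$ only if it comes from a word of length $m$ in which
each argument takes exactly one group. The coefficient of
$\epsilon^{1-m}$ thus gives
\[ \sum_{\pi}\frac{(\mu_{\pi_{1}}\otimes\dots\otimes\mu_{\pi_{m}})(Q)}
{z_{\pi_{1}}(z_{\pi_{1}}+z_{\pi_{2}})\cdots
(z_{\pi_{1}}+\dots+z_{\pi_{m-1}})}=0, \]
with the sum over all permutations.

A term of this sum has a pole at $z_{1}=0$ only if $\mu_{1}$ stands
first or last. The residue of its rational factor is then,
respectively, plus or minus the corresponding factor for the other
$m-1$ groups. Taking residues successively, we see that $Q$ is
annihilated by $[\mu_{1},[\mu_{2},\dots,[\mu_{m-1},\mu_{m}]\dots]]$.
The components of the $\mu_{i}$ span the graded dual of $\cV$, since a
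local density with zero symbol is a total derivative. Hence the part
of length $m$ of $Q$ is annihilated by $\mathfrak{f}$, which means that
it is a sum of products. Subtracting it and repeating, we find that the
kernel of the symbol is exactly $\cF_{+}^{2}$.

By eq.~(\ref{dec}), the symbol is therefore injective on
$\cK_{+}/\cK_{+}^{2}$, and we have proved the following.

\begin{lemma}
If the symbols of a set of homogeneous elements of $\cK_{+}$ form a
basis of the space of symbols of $\cK_{+}$, then $\cK$ is the free
supercommutative algebra on this set.
\end{lemma}

\section{Completeness:}

For $n\geq2$ we label a wave by the amplitudes
$\phi_{i}=(u_{i},\xi_{i})$ of $u$ and $\xi$. In the conventional
description this only introduces additional factors $1/k_{i}$ in the
symbol. The nonlinear terms of eq.~(\ref{skdv}) combine two waves into
\[ \phi_{1}\circ\phi_{2}=\left(u_{1}u_{2}
+\tfrac12(k_{1}-k_{2})\xi_{1}\xi_{2},\
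\tfrac12(u_{1}\xi_{2}+u_{2}\xi_{1})\right), \]
which has momentum $k_{1}+k_{2}$. For $n\geq3$ we then have
\begin{equation}
(\partial_{t}Q)_{n}=\Big(\sum_{i}k_{i}^{3}\Big)Q_{n}
+6\sum_{i<j}(k_{i}+k_{j})\,Q_{n-1}(\phi_{i}\circ\phi_{j},\dots),
\label{rec}
\end{equation}
where the dots stand for the other waves.

For $n\geq3$, the sum $\sum k_{i}^{3}$ does not vanish identically on
$\sum k_{i}=0$. Consequently, if the first non-zero component of a
symbol has $n\geq3$, it survives every power of $\partial_{t}$. An
element of $\cK_{+}$ with $Q_{1}=Q_{2}=0$ therefore has zero symbol.

Let $Q\in\cK_{+}$ have $Q_{1}=0$. Its symbol is determined by $Q_{2}$,
by what we have just seen. Furthermore $\partial_{t}Q$ has no
components with $n\leq2$, so its symbol vanishes. For $n=3$ we have
$\sum k_{i}^{3}=3k_{1}k_{2}k_{3}$, and eq.~(\ref{rec}) gives
\begin{equation}
Q_{3}=2\sum_{\rm cyclic}
\frac{Q_{2}(\phi_{1}\circ\phi_{2},\phi_{3})}{k_{1}k_{2}}. \label{Q3}
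\end{equation}
For $n=4$ we have
$\sum k_{i}^{3}=3(k_{1}+k_{2})(k_{1}+k_{3})(k_{1}+k_{4})$, and it gives
\begin{equation}
(k_{1}+k_{2})(k_{1}+k_{3})(k_{1}+k_{4})\,Q_{4}=-4W, \label{Q4}
\end{equation}
where
\begin{equation}
\begin{aligned}
W={}&\sum_{ij|lm}(k_{i}+k_{j})
\left(\frac{1}{k_{l}k_{m}}-\frac{1}{k_{i}k_{j}}\right)
Q_{2}(\phi_{i}\circ\phi_{j},\phi_{l}\circ\phi_{m})\\
&+\sum_{l\neq m}\frac{1}{k_{l}}\,
Q_{2}\big((\phi_{i}\circ\phi_{j})\circ\phi_{l},\phi_{m}\big).
\end{aligned} \label{W}
\end{equation}
Here $\{i,j,l,m\}=\{1,2,3,4\}$. The first sum runs over the three
splittings into pairs, and the second over the twelve ordered pairs
$(l,m)$.

The restriction on $Q_{2}$ comes from eq.~(\ref{chain}). A chain
contains at most one set with two elements, so each term of $Q_{4}$
has in its denominator at most one of the three factors in
eq.~(\ref{Q4}), to the first power. Hence $W$ has poles only at
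$k_{i}=0$, and
\begin{equation}
W=0\quad\mbox{at}\quad(k_{1},k_{2},k_{3},k_{4})=(k,k,-k,-k),
\label{res}
\end{equation}
where two of these factors vanish.

Now $Q_{2}$ is a Laurent polynomial in its momentum. The only term of
eq.~(\ref{W}) which could be singular along $k_{1}+k_{2}=0$ is the term
$12|34$. Its arguments $\phi_{1}\circ\phi_{2}$ and
$\phi_{3}\circ\phi_{4}$ are arbitrary, as one sees by taking
$\phi_{2}=\phi_{4}=(1,0)$. Thus $Q_{2}$ has at most a simple pole at
zero momentum. It follows that the first sum in eq.~(\ref{W}) vanishes
at the point (\ref{res}), since $k_{i}k_{j}=k_{l}k_{m}$ there for all
three splittings.

At this point take $\phi_{1}=\phi_{2}=a=(p,\alpha)$ and
$\phi_{3}=\phi_{4}=\bar a=(q,\beta)$. Then
\begin{align*}
(a\circ\bar a)\circ a&=\left(p^{2}q+\tfrac54kp\alpha\beta,\
\tfrac14(3pq\alpha+p^{2}\beta)\right),\\
(a\circ a)\circ\bar a&=\left(p^{2}q+\tfrac32kp\alpha\beta,\
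\tfrac12(pq\alpha+p^{2}\beta)\right).
\end{align*}
Hence $2(a\circ\bar a)\circ a-(a\circ a)\circ\bar a=\nu a$, where
$\nu=pq+k\alpha\beta$. The exchange of $(a,k)$ with $(\bar a,-k)$
leaves $\nu$ unchanged, so eq.~(\ref{res}) becomes
\begin{equation}
Q_{2}(\nu a,\bar a)=Q_{2}(a,\nu\bar a). \label{key}
\end{equation}

To solve this, write
\[ Q_{2}(a,\bar a)=B_{1}(p,q)+B_{2}(p,\beta)+B_{3}(\alpha,q)
+B_{4}(\alpha,\beta), \]
where the $B_{i}$ are bilinear forms on $\Lambda$ depending on $k$, and
separate eq.~(\ref{key}) by degree in $\alpha$ and $\beta$. Below, the
$\lambda_{i}$ are linear forms on $\Lambda$.

The terms without $\alpha,\beta$ give
$B_{1}(p^{2}q,q)=B_{1}(p,pq^{2})$. Setting $p=1$ shows that
$B_{1}(p,q)=\lambda_{1}(pq)+\tau(p,q)$, where
$\lambda_{1}=B_{1}(1,\cdot)$, the form $\tau$ is antisymmetric and
$\tau(1,\cdot)=0$. The terms linear in $g$ for $p=1+g$ then give
$2\tau(gq,q)=\tau(g,q^{2})$. Polarizing in $q$, we obtain
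eq.~(\ref{cyc}), so that $\tau$ is a cyclic cocycle.

The terms linear in $\beta$ alone give
$B_{2}(p^{2}q,\beta)=B_{2}(p,pq\beta)$. Setting $p=1$, we find
$B_{2}(q,\beta)=\lambda_{2}(q\beta)$. In the same way
$B_{3}(\alpha,q)=\lambda_{3}(\alpha q)$.

The terms linear in both $\alpha$ and $\beta$ give, for $q=1$,
\[ B_{4}(p\alpha,\beta)-B_{4}(\alpha,p\beta)=k\,\tau(p,\alpha\beta). \]
One solution is $B_{4}=k\tau$, because
$\tau(p\alpha,\beta)-\tau(\alpha,p\beta)=-\langle\alpha\beta\,dp\rangle$.
A solution of the homogeneous equation is of the form
$\lambda_{4}(\alpha\beta)$, as one sees by taking $\alpha$ in $R$.

Altogether,
\begin{equation}
Q_{2}=\lambda_{1}(pq)+\lambda_{2}(p\beta)+\lambda_{3}(\alpha q)
+\lambda_{4}(\alpha\beta)+\tau(p,q)+k\,\tau(\alpha,\beta). \label{Q2}
\end{equation}
The $\lambda_{i}$ and $\tau$ are Laurent polynomials in $k$ with at
most a simple pole. By the symmetry of $Q_{2}$, the form $\lambda_{1}$
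is even in $k$, the forms $\lambda_{4}$ and $\tau$ are odd, and
$\lambda_{3}(k)=\lambda_{2}(-k)$.

Compare this with eq.~(\ref{lead}), letting $\ell$ run over a basis of
$\Lambda^{*}$, $\tau$ over a basis of $HC^{1}(\Lambda)$, and $j\geq1$.
The charge $\ell(H_{j})$ supplies the power $k^{2j-2}$ in
$\lambda_{1}$, together with a term in $\lambda_{4}$. The charges
$\ell(J_{j})$, $\ell(E_{j})$ and $\Omega^{\tau}_{j}$ supply $k^{j-2}$
in $\lambda_{2}$, $k^{2j-3}$ in $\lambda_{4}$ and $k^{2j-3}$ in $\tau$.
Each allowed term is obtained exactly once. For the reduction $\xi=0$
the same argument applies with $\alpha=\beta=0$. We have thus shown:

\begin{lemma}
In either description, the symbols of $\ell(H_{j})$, $\ell(J_{j})$,
$\ell(E_{j})$ and $\Omega^{\tau}_{j}$, $j\geq1$, form a basis of the
symbols of the elements of $\cK_{+}$ with $Q_{1}=0$. For $\xi=0$ the
same holds with $J_{j}$ and $E_{j}$ omitted.
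\end{lemma}

It remains to treat the linear terms. We do this here for the
conventional description, where we drop the label $\tau$. The
integrals $\int u_{0}$ and $\int\xi_{0}$ are conserved. For
$P=\int\psi$, eq.~(\ref{pot}) gives
\[ \partial_{t}P=3\Theta,\qquad
\Theta=\ell_{1}(H_{1})=2\int(u_{0}\psi_{x}-b_{x}\xi_{0,x}), \]
so that $P\in\cK$. On the other hand,
$\partial_{t}^{2}\int b=9\,\ell_{1}\!\int uu_{x}\xi$ is cubic and has
non-zero symbol, so $\int b\notin\cK$. The part of $\cF$ of weight
$1/2$ is spanned by $\int\xi_{0}$ and $\int b$, and $\cK$ is graded.
Hence $\int b$ does not occur in the linear term of any element of
$\cK$.

By Lemmas 1 and 2, $\cK$ is freely generated by $P$, $\int u_{0}$,
$\int\xi_{0}$ and the charges of Lemma 2. Write an element of $\cK$ as
$C+PC'$, with $C,C'$ independent of $P$. Its time derivative is
$3\Theta C'$. Since $\Theta$ is an odd free generator, this vanishes
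exactly when $C'$ is a multiple of $\Theta$. This completes the
classification.

\begin{theorem}
The conserved charges of the KdV-B equations are the elements of
$\cK_{0}\oplus P\Theta\,\cK_{0}$, where $\cK_{0}$ is the free
supercommutative algebra on
\begin{align*}
N=1:\quad&\textstyle\int u_{0},\quad
\ell_{0}(H_{j}),\ \ell_{1}(H_{j}),\ \Omega_{j};\\
N=2:\quad&\textstyle\int u_{0},\ \int\xi_{0},\quad
\ell_{i}(H_{j}),\ \ell_{i}(J_{j}),\ \ell_{i}(E_{j}),\ \Omega_{j},
\end{align*}
with $i=0,1$ and $j\geq1$. There are thus exactly three towers for
$N=1$ and nine for $N=2$.
\end{theorem}

The charge $P\Theta$ belongs to no tower. For $N=1$ it is
$2\int\psi\cdot\int u_{0}\psi_{x}$, which is conserved although its
first factor is not.

\section{Local and Exotic Charges:}

We stay with the conventional description. The $\ell_{i}(H_{j})$ are
local, and so is $\int\xi_{0}$. With $U=\partial^{-1}u$, the expansion
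of eqs.~(\ref{HJE}) and (\ref{Omega}) gives $J_{1}=-\int U\xi$,
$E_{1}=\int\xi\,\partial^{-1}\xi$ and
\[ \Omega_{1}=\int\left[\tau(u,U)-\tau(\xi,\xi)
-2\tau(U\xi,\partial^{-1}\xi)\right]. \]
For $\xi=0$ it also gives
$\Omega_{2}=\int[\tau(u,u_{x})+2\tau(u^{2},U)]$. The boundary terms
drop out here because $\ell_{1}\int u=\ell_{1}\int\xi=0$. In
components,
\begin{equation}
\begin{aligned}
\ell_{1}(J_{1})&=\int(u_{0}b-\psi\xi_{0}),\qquad
\ell_{1}(E_{1})=-2\int\xi_{0}b,\\
\Omega_{1}&=\int(\psi\psi_{x}-b_{x}^{2}+u_{0}b^{2}-2\psi\xi_{0}b),\\
\Omega_{2}&=\int(\psi\psi_{xxx}+4u_{0}\psi\psi_{x})\qquad(N=1).
\end{aligned} \label{loc}
\end{equation}
The fields $\psi_{x},b_{x}$ solve the linearized equation with
reversed parity, so the $\Omega_{j}$ can be read as conserved
two-forms of the original model, as in \cite{KKV}. For $N=1$ one
recognizes in $\Omega_{1},\Omega_{2}$ the two Hamiltonian operators of
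KdV, whose higher non-local structures are well known \cite{MN}.

We claim that there are no other local charges. A local charge is
determined by its symbol, which by Theorem 1 is a combination of the
symbols of the generators of $\cK_{0}$. We may take the charge to be
homogeneous in weight and in its degree in $(\psi,b)$, since the flow
preserves this degree. For a given weight and degree there is at most
one generator besides the $\ell_{i}(H_{j})$. It is therefore enough to
exclude the remaining generators one at a time. The symbol of a local
functional has poles only at $k_{i}=0$, and none there if the $i$th
wave is independent of $\theta$. This excludes $\ell_{0}(J_{1})$ and
$\ell_{0}(E_{1})$ at once, by eq.~(\ref{lead}).

For $\ell_{i}(J_{j})$ and $\ell_{i}(E_{j})$ with $j\geq2$, the form
$Q_{2}$ is polynomial. The residue of eq.~(\ref{Q3}) at $k_{3}=0$ is
then
\[ \frac{2}{k}\left[Q_{2}(a\circ\phi_{3},\bar a)
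-Q_{2}(a,\bar a\circ\phi_{3})\right]. \]
Take $a=(p,0)$ and $\bar a=(0,\beta)$. For $J_{j}$ and
$\phi_{3}=(1,0)$, the residue is a non-zero multiple of
$\ell_{i}(p\beta)$. For $E_{j}$ and $\phi_{3}=(0,\varepsilon)$, with
$\varepsilon$ odd in $R$, it is a non-zero multiple of
$\ell_{i}(p\varepsilon\beta)$. In both cases $\phi_{3}$ is independent
of $\theta$, so these generators are excluded.

For $\Omega_{j}$ with $j\geq2$, put $s=2j-3$ and normalize
$Q_{2}=k^{s}\tau(p,q)+k^{s+1}\tau(\alpha,\beta)$. By eq.~(\ref{Q4}),
locality would require $W=0$ at the momenta $(k,-k,h,-h)$. Take
$\phi_{1}=\phi_{3}=(1,0)$. The first sum in eq.~(\ref{W}) then
vanishes: the term $12|34$ because $k_{1}+k_{2}=0$, the term $13|24$
because $\tau(1,\cdot)=0$, and the term $14|23$ because
$k_{1}k_{4}=k_{2}k_{3}$. In the second sum only $m=2,4$ contribute, and
they give
\begin{align*}
W&=(h^{s-1}-k^{s-1})\,\tau(p,q)
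&&\mbox{for }\phi_{2}=(p,0),\ \phi_{4}=(q,0),\\
W&=\tfrac14(k^{-1}-h^{-1})(k^{s+1}-h^{s+1})\,\tau(\alpha,\beta)
&&\mbox{for }\phi_{2}=(0,\alpha),\ \phi_{4}=(0,\beta).
\end{align*}
The first line excludes $j\geq3$ for $N=1$, and the second excludes
$j\geq2$ for $N=2$. This proves the claim.

A local {\it exotic} charge is a bosonic conserved integral, over the
whole superspace, of a polynomial in the superfield and its covariant
derivatives. It is invariant under the supersymmetry
$\psi\to u_{0}\to\psi_{x}$, $b\to\xi_{0}\to b_{x}$. This supersymmetry
maps $\ell_{0}(H_{j})$ to $\ell_{1}(H_{j})$, so it is injective on the
span of the $\ell_{0}(H_{j})$ with $j\geq1$. In both models that span
has codimension three among the bosonic local charges. Hence there are
at most three independent exotic charges. Those of \cite{FS,DP} attain
this bound, and we obtain:

\begin{theorem}
The local conserved charges of the KdV-B equations are spanned by the
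$\ell_{i}(H_{j})$, together with $\Omega_{1},\Omega_{2}$ for $N=1$, and
with $\int\xi_{0}$, $\ell_{1}(J_{1})$, $\ell_{1}(E_{1})$, $\Omega_{1}$
for $N=2$. The local exotic charges are spanned by the superspace
integrals of
\begin{align*}
N=1:\quad&\Phi,\qquad\Phi(D\Phi),\qquad
\Phi\left((D^{5}\Phi)+2(D\Phi)^{2}\right);\\
N=2:\quad&G,\qquad G^{2},\qquad\tfrac13G^{3}-G(D_{1}D_{2}G).
\end{align*}
\end{theorem}

Up to normalization, these are $\int u_{0}$,
$\ell_{0}(H_{1})-\Omega_{1}$ and $\ell_{0}(H_{2})-\Omega_{2}$ for
$N=1$. For $N=2$ they are $\int u_{0}$, $\ell_{1}(J_{1})$ and
$\ell_{0}(H_{1})-\Omega_{1}$.

Let us apply this to the $N=1$ hierarchy of \cite{DP},
\[ \tilde H_{n}=\int dx\,d\theta\ {\rm Res}\,L^{(2n-1)/4},\qquad
L=\partial^{2}+(D\Phi), \]
where Res is the coefficient of $\partial^{-1}$. Write
$L=T\partial^{2}T^{-1}$ with $T=1+\sum_{i\geq1}w_{i}\partial^{-i}$, so
that $L^{1/4}=TDT^{-1}$ and
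\[ L^{(2n-1)/4}=L^{(n-1)/2}D+T\partial^{n-1}(DT^{-1}). \]
The part of $\tilde H_{n}$ of degree two in $\psi$ is
$\int{\rm Res}\,\ell_{1}(T)\,\partial^{n-1}\ell_{1}(T^{-1})$. On a wave
$\psi_{1}e^{kx}$ we have, to first order,
\[ \ell_{1}(T^{-1})=-\ell_{1}(T)=\psi_{1}e^{kx}(2\partial+k)^{-1}. \]
Two waves with momenta $k,-k$, in this order, thus contribute
\[ -\psi_{1}\psi_{2}\ {\rm Res}\,
\frac{(\partial-k)^{n-1}}{(2\partial-k)^{2}}
=-\frac{n-1}{2^{n}}\,(-k)^{n-2}\,\psi_{1}\psi_{2}. \]
In other words, $\tilde H_{n}$ contains the term
$-(n-1)2^{-n}\int\psi\,\partial^{n-2}\psi$. For $n=3,5$ this agrees
with the coefficients $1/4$ and $1/8$ in eq.~(26) of \cite{DP}. For odd
$n\geq7$ it has a non-zero symbol which, by Theorem 2, no local
conserved charge has. These $\tilde H_{n}$ are therefore non-local, and
remain so after the addition of the $\ell_{0}(H_{j})$ or of products.

\section{Alternate description:}

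In the alternate description every linear local functional is a
combination of the $\ell(H_{0})$ and $\ell(J_{0})$, and is conserved.
Lemmas 1 and 2 then show that $\cK$ is generated by conserved charges,
and give the following result.

\begin{theorem}
For every finite dimensional associative supercommutative algebra
$\Lambda$ with unit, the conserved charges of eq.~(\ref{skdv}) form the
free supercommutative algebra on
\[ \ell(H_{j}),\ \ell(J_{j})\quad(j\geq0),\qquad
\ell(E_{j}),\ \Omega^{\tau}_{j}\quad(j\geq1), \]
where $\ell$ runs over a basis of $\Lambda^{*}$ and $\tau$ over a basis
of $HC^{1}(\Lambda)$. For the reduction $\xi=0$ the same holds with
$J_{j}$ and $E_{j}$ omitted.
\end{theorem}

The number of towers is thus $\dim\Lambda+\dim HC^{1}(\Lambda)$ for KdV
and $4\dim\Lambda+\dim HC^{1}(\Lambda)$ for sKdV. By eq.~(\ref{dim}),
the extension applied $M$ times gives the following numbers.
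\begin{center}
\begin{tabular}{l|cccc|c}
$M$ & 0 & 1 & 2 & 3 & general $M$\\ \hline
KdV ($N=M$) & 1 & 3 & 9 & 25 & $M2^{M}+1$\\
sKdV ($N=M+1$) & 4 & 9 & 21 & 49 & $(M+3)2^{M}+1$
\end{tabular}
\end{center}
The case $M=0$ shows that the charges of \cite{M,KDM,ARS2} generate all
the conserved charges of the sKdV equation in $\cF$. For large $M$,
most towers come from cocycles and are not components of any charge of
the original equation.

\section{Conclusion}

We have classified the local and non-local conserved charges of the
$B$-extensions of the KdV and sKdV equations. The resonance condition
(\ref{key}) allows only linear forms and cyclic cocycles of $\Lambda$,
and eqs.~(\ref{HJE}) and (\ref{Omega}) realize every possibility. In
the conventional description there is in addition the isolated charge
$P\Theta$, and only three exotic charges are local.

The classification concerns finite sums of the iterated integrals
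(\ref{iter}). It does not cover densities with explicit $x$, growing
non-localities such as $\partial^{-2}u$, or non-polynomial functionals.
The argument of section {\bf 4} uses only the locality and the
homogeneity of the flow, but we have not solved the resonance condition
for other models, such as the $B$-extensions of the NLS and AKNS
equations.

\end{document}
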